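# Sharp Conditions and Rates for Large-Sample Bayesian Approximations on Privatized Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian inference from a differentially private release is difficult because the confidential statistic is not observed. The PUMBA sampler of Awan, Chen and Molinari (2026) imputes this statistic from the density of the privacy mechanism alone. Its existing analysis fixes the privacy budget and gives no rate. We determine when the sampler is valid for a sum of $n$ records released with noise of scale $b_n$. Under a continuity condition that every prior satisfies almost everywhere, the total variation error vanishes for all $b_n=o(n)$ if and only if the prior on the mean is locally flat at the truth. For Laplace and Gaussian noise this range is $n\epsilon_n\to\infty$, and it cannot be enlarged. The model may be nonparametric or misspecified. In smooth models the error has order $b_n/n$, and we find the constant. We also treat non-additive mechanisms, prove asymptotically exact frequentist coverage, and find the largest admissible dimension for tables of counts.

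## 1 Introduction

Differential privacy (DP), due to Dwork et al. (2006), protects individuals by randomizing published statistics. An analyst who sees only a noisy version $s_{dp}$ of a statistic $T_n$ must account for both sampling error and privacy noise, and the resulting posterior is usually intractable.

Building on Guha and Reiter (2024), Awan, Chen and Molinari (2026), henceforth ACM, proposed a simple sampler called PUMBA. It draws $T_n$ in proportion to the mechanism density, ignoring the prior. It then draws the parameter from the non-private posterior, or from an approximation to it. Their Theorems 1 and 2 state that the total variation error tends to zero when the noise distribution does not depend on $n$. In that regime the noise is negligible next to the sampling error, so an analyst who ignores it is also asymptotically correct about the parameter (Foulds et al., 2016). The method is most useful when the noise is as large as the sampling error, or larger.

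**Our Contributions:** We let the noise scale $b_n$, typically of order $1/\epsilon_n$, grow with $n$.

- Our main result, Theorem 2, gives a necessary and sufficient condition on the prior for validity throughout $b_n=o(n)$. It also shows that this range is maximal.
- Theorem 3 gives the exact leading term of the error. For a fixed budget it has order $1/n$.
- Theorem 4 characterizes the priors for which PUMBA is valid on average under every consistent mechanism, additive or not.
- Theorem 5 justifies a Gaussian second step without assuming a Bernstein–von Mises theorem, and shows that the credible intervals have asymptotically exact coverage.
- Proposition 1 gives the sharp condition $k=o(n^2/b_n^2)$ for tables with $k$ cells.

As stated, the theorems of ACM need a further hypothesis (Example 1), so we do not use them. Theorem 1 and Corollary 2 give corrected versions.

**Organization:** Section 2 recalls the privacy mechanisms. Section 3 states the results, Section 4 applies them to two examples, and Section 5 discusses their limits. Full proofs are in Appendix A.

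**Related Work:** Williams and McSherry (2010) formulated posterior inference from privatized data, and samplers include those of Bernstein and Sheldon (2018) and Ju et al. (2022). On the frequentist side, Wang et al. (2018) keep the noise in their asymptotic approximations, and Asiaee and Pal (2026) give noise-calibrated Wald intervals for exponential families under the Gaussian mechanism. Kazan and Reiter (2024) note that a flat prior gives exact coverage in the Laplace location model. Our coverage proof is an asymptotic form of that pivot argument.

Apart from ACM, the closest work concerns approximate Bayesian computation, whose kernel plays the role of the noise density (Gong, 2022). Frazier et al. (2018) find weak limits of the parameter posterior for a uniform kernel and any vanishing tolerance. Li and Fearnhead (2018) treat more general kernels in a range corresponding to $b_n=o(n^{7/10})$, with convergence in total variation when the bandwidth is much smaller or much larger than the sampling error. These papers already distinguish the three noise regimes, for identifiable finite-dimensional parameters with regular priors. We include the imputed statistic, drop identifiability, cover $b_n=o(n)$ in total variation, and obtain converses and the exact error.

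That a locally flat prior can be ignored is the principle of stable estimation of Edwards et al. (1963). Rates of order $1/n$ for Bernoulli prior predictive laws, in Wasserstein distance, appear in Mijoule et al. (2016). Our proofs use the coupling of Mineka (1973), a uniform form of the limit theorem of Prokhorov (1952), the ratio argument of Chung and Erdős (1951), and posterior estimates in the manner of Schwartz (1965) and Ghosal et al. (2000).

## 2 Background on Differential Privacy

A mechanism is $\epsilon$-DP if changing one record changes the probability of any output event by a factor of at most $e^\epsilon$. It is $\epsilon$-GDP if such a change is at least as hard to detect as a shift from $N(0,1)$ to $N(\epsilon,1)$ (Dong et al., 2022).

We consider sums $T_n=\sum_{i=1}^n t_i$ and, unless stated otherwise, additive releases $s_{dp}=T_n+Z_n$ with $Z_n$ independent of the data. Laplace noise of scale $\Delta/\epsilon_n$ gives $\epsilon_n$-DP, and Gaussian noise of that scale gives $\epsilon_n$-GDP. Here $\Delta$ is the $L_1$ or $L_2$ sensitivity, respectively. No additive mechanism satisfies either definition unless the $t_i$ are bounded, since distant translates of the noise distribution are nearly singular. We therefore assume boundedness.

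## 3 Large-Sample Bayesian Analysis with Growing Privacy Noise

### 3.1 Model and Notation

Let $G$ be $\mathbb R^k$ or $\mathbb Z^k$, with Lebesgue or counting measure $\lambda$. For a signed measure $\nu$, we write $|\nu|$ for its variation and $\|\nu\|$ for the total mass of $|\nu|$, so that $\mathrm{TV}(P,Q)=\|P-Q\|/2$. Closed Euclidean balls are denoted $B(x,r)$.

The analyst models the $t_i$ as i.i.d. from $P_\theta$ on $G$, with mean $\mu(\theta)$ and covariance $\Sigma_\theta$, and has a prior $\pi$. The law of $T_n$ is $P_{n,\theta}$ given $\theta$, and $P_n=\int P_{n,\theta}\,\pi(d\theta)$ marginally. Let $\rho$ be the prior law of $\mu(\theta)$, and let $\pi_x$ be the conditional law of $\theta$ given $\mu(\theta)=x$.

The data are actually i.i.d. from $P_0$, which has mean $\mu_0$ and covariance $\Sigma_0$ and need not belong to the model. The symbols $\overset p\to$ and $o_p$ refer to $P_0$. The expectation $\mathbb E_\pi$ refers to the analyst's joint model. We abbreviate $B_r=B(\mu_0,r)$.

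### 3.2 The Sampler and Its Error

Let $m_n$ be the $\lambda$-density of $Z_n$, and let $\mathcal T_n\subset G$ be a constraint set. The exact posterior of $T_n$ and the PUMBA imputation are
$$p_n(dy\mid s)\propto m_n(s-y)\,P_n(dy),\qquad q_n(dy\mid s)\propto m_n(s-y)\,I(y\in\mathcal T_n)\,\lambda(dy).$$
We study
$$\mathcal E_n(s)=\mathrm{TV}\big(p_n(\cdot\mid s),\,q_n(\cdot\mid s)\big),$$
set to $1$ if either law is undefined. If the second step uses the exact non-private posterior $\pi_n(\cdot\mid T_n)$, then $\mathcal E_n(s)$ is also the error for the pair $(\theta,T_n)$.

**Example 1.** Let $t_i\sim N(\theta,1)$, $Z_n\sim N(0,1)$ and $\mathcal T_n=\mathbb R$. Then $q_n(\cdot\mid s)=N(s,1)$, whereas
$$p_n(\cdot\mid s,\theta)=N\Big(s+\frac{n\theta-s}{n+1},\ \frac n{n+1}\Big).$$
If $\theta=1$ and $s/n\to0$, their distance tends to $2\Phi(1/2)-1>0$. So Theorem 1 of ACM does not hold for arbitrary sequences of releases. A prior concentrated at $1$, true parameter $0$ and the exact second step meet the assumptions of their Theorem 2 and contradict its conclusion. Some condition must link the prior to the truth.

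### 3.3 Approximation for $T_n\mid s_{dp}$

As in ACM, assumptions on the mechanism carry the prefix M and those on the distributions carry the prefix D. The assumptions themselves differ from theirs.

**Assumption M1.** There are constants $L$ and $a>k$, and scales $b_n\ge1$, such that $m_n(z)\le Lb_n^{-k}(1+|z|/b_n)^{-a}$.

Laplace and Gaussian noise and their discrete versions satisfy M1 for every $a$, with $b_n\asymp1/\epsilon_n$ when $\epsilon_n$ is bounded above.

**Assumption M2.** $P_{n,\theta}(\mathcal T_n)=1$ for all $\theta$.

The next assumption is needed only for converses.

**Assumption M3.** $m_n(z)\propto m(z/b_n)$ for a fixed positive continuous function $m(z)\le L(1+|z|)^{-a}$. Also $\mathcal T_n=G\cap n\mathcal K$, where $\mathcal K$ is closed and convex and contains the supports of $P_0$ and all $P_\theta$.

**Assumption D1.** $P_0$ and all $P_\theta$ are supported in a ball $B(0,R)$, and each satisfies the relevant condition below.

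(a) If $G=\mathbb R^k$, some convolution power has a nonzero absolutely continuous part.

(b) If $G=\mathbb Z^k$, the differences of its support points generate $\mathbb Z^k$.

**Assumption D2.** The parameter space $\Theta$ is a Borel subset of a Polish space, $\theta\mapsto P_\theta$ is continuous in total variation, and $\pi$ is proper.

Thus $\Theta$ may be a set of densities with the $L_1$ metric, and $T_n$ need not identify $\theta$. For a signed measure $\nu$ on $\Theta$, let $\|\nu\|_{BL}$ be the supremum of $\int f\,d\nu$ over functions with $|f|\le1$ and $|f(\theta)-f(\theta')|\le\|P_\theta-P_{\theta'}\|$.

**Assumption D3.** The point $\mu_0$ lies in the support of $\rho$, and for some probability measure $\kappa$ on $\Theta$,
$$\int_{B_r}\|\pi_x-\kappa\|_{BL}\,\rho(dx)=o(\rho(B_r))\qquad(r\to0).$$

If $P_\theta$ is a continuous function of its mean, D3 holds at every mean $\mu(\theta)$ in the support of $\rho$. For any model and prior it holds at $\rho$-almost every point (Corollary 1).

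We begin with noise smaller than the sampling error. One part of the result uses the growth condition
$$\rho(B_{Mr})\le CM^\beta\rho(B_r)\quad\text{for all }M\ge1,\ 0<r\le1,\quad\text{with some }\beta<a. \tag{1}$$
It holds if $\rho(B_r)\asymp r^d$ with $d\le k$, as in smooth $d$-dimensional models.

**Theorem 1.** *Assume M1, M2, D1 and D2, and let $b_n=o(\sqrt n)$.*

1. *For every $\theta$, $\ \mathbb E_\theta\,\mathrm{TV}\big(p_n(\cdot\mid s_{dp},\theta),q_n(\cdot\mid s_{dp})\big)\le C_\theta\,\mathbb E\min\{1,(1+|Z_n|)/\sqrt n\}\to0$.*
2. *For every prior, $\mathbb E_\pi\mathcal E_n(s_{dp})\to0$.*
3. *If D3 and (1) hold, then $\mathcal E_n(s_{dp})\overset p\to0$.*
4. *Suppose that $m_n(z)\le Le^{-c|z|}$ for some $c>0$, and that $\sup\{\|P_\theta-P_0\|:\mu(\theta)\in B_r\}\to0$ as $r\to0$. Then $\mathcal E_n(s_{dp})\overset p\to0$ for every prior with $\pi\{\mathrm{KL}(P_0\|P_\theta)<\tau\}>0$ for all $\tau>0$.*

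*Conversely, when $\mathcal T_n=G$, the expected distance in part 1 tends to zero only if $b_n=o(\sqrt n)$.*

*Proof Sketch.* The mean error is at most the distance between $T_n$ and a random translate of it, which a coupling controls. Parts 3 and 4 transfer this to a fixed truth by bounding the marginal density of the release from below.

Part 4 is the fixed-budget setting of ACM. When the mean identifies the distribution, any prior that charges the truth will do.

Given $\theta$, the barrier is $\sqrt n$. However, the prior predictive law can be flat on a much larger scale than any single $P_{n,\theta}$. We say that $\rho$ is **flat at $\mu_0$** if
$$\mathrm{TV}\big(\rho(\cdot\mid B_r),\ \mathrm{Unif}(B_r)\big)\to0\qquad(r\to0).$$
This holds if $\rho$ has a density that is positive and continuous at $\mu_0$. It fails at an atom, at a jump of the density, and on a lower-dimensional model.

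**Theorem 2.** *Assume M1, M2 and D1–D3.*

1. *If $\rho$ is flat at $\mu_0$ and $b_n=o(n)$, then $\mathcal E_n(s_{dp})\overset p\to0$. Moreover, the exact posterior of $(\mu(\theta),T_n)$ is within $o_p(1)$ in total variation of*
$$q_n(dy\mid s_{dp})\int N(y/n,\Sigma_\theta/n)(dx)\,\kappa(d\theta). \tag{2}$$
2. *If M3 holds and $\rho$ is not flat at $\mu_0$, there is a sequence $b_n=o(n)$ for which $\mathcal E_n(s_{dp})$ does not tend to zero in probability.*
3. *If M3 holds with $\mathcal K$ compact and $\limsup b_n/n>0$, then $\mathcal E_n(s_{dp})$ does not tend to zero in probability, unless $\rho$ is uniform on $\mathcal K$.*

*Proof Sketch.* We prove a local limit theorem for the joint prior law of $(\mu(\theta),T_n)$ on windows of width $\max(b_n,\sqrt n)$. For the converses, the mechanism density is bounded above and below on a window of width $b_n$, so the posterior inherits any departure from flatness there.

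The exception in part 3 corresponds to the uniform prior that Guha and Reiter (2024) place on the confidential statistic. The obstruction is not specific to PUMBA. The same proof shows that, when $\limsup b_n/n>0$, no method that ignores the prior is valid for two priors with different $\rho$.

**Corollary 1.** *Assume M1, M2, D1 and D2. Then D3 holds at $\rho$-almost every point. If $\rho$ is absolutely continuous, then for $\pi$-almost every $\theta_0$, with $P_0=P_{\theta_0}$, we have $\mathcal E_n(s_{dp})\overset p\to0$ for every $b_n=o(n)$.*

For the rate we need smoothness.

**Assumption D4.** For $x$ near $\mu_0$, exactly one distribution $P^x$ in the model has mean $x$, and $x\mapsto P^x$ is $C^{k+2}$ in the norm $\|\cdot\|$. Near $\mu_0$, $\rho$ has a positive $C^{k+2}$ density $g$.

Full-rank exponential families with a bounded sufficient statistic and a smooth positive prior satisfy D4.

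**Theorem 3.** *Assume M1 with $a>k+1$, M2, D1, D2 and D4. If $b_n=o(n)$, then*
$$\mathcal E_n(s_{dp})=\frac1{2n}\,\mathbb E\big|\nabla\log g(\mu_0)^\top(Z_n-\mathbb EZ_n)\big|+o_p\Big(\frac{b_n}n\Big).$$

*Proof Sketch.* Fourier inversion shows that the rescaled prior predictive density converges to $g$ together with its gradient, up to a negligible remainder. We then linearize it around the release.

For the Gaussian mechanism on $\mathbb R^k$, the leading term is $\Delta\,|\nabla\log g(\mu_0)|/(\sqrt{2\pi}\,n\epsilon_n)$.

Additivity can be removed if the error is averaged over the model. Let $\mathcal T_n=G\cap n\mathcal K$, with $\mathcal K$ compact and convex and containing the supports, and let $U_n$ be uniform on $\mathcal T_n$. For any mechanism that depends on the data through $T_n$, the PUMBA imputation is the posterior of $T_n$ under $U_n$. Call a sequence of mechanisms **consistent** if there are estimators $\hat y_n$ such that, for all $\delta>0$,
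$$\sup_{y\in\mathcal T_n}\Pr\big(|\hat y_n(s_{dp})-y|>\delta n\mid T_n=y\big)\to0.$$

**Theorem 4.** *Under D1 and D2, $\mathbb E_\pi\mathcal E_n(s_{dp})\to0$ for every consistent sequence of mechanisms if and only if $\rho$ is absolutely continuous.*

*Proof Sketch.* If $\rho$ has a density, then $P_n$ is close to a measure whose density is a continuous function of $y/n$, and a consistent release determines the value of that function. A singular part of $\rho$ is missed by Laplace mechanisms with $b_n/n\to0$ slowly.

The averaging in Theorem 4 cannot be dropped.

**Example 2.** Let $\rho$ have a bounded density and not be uniform on $\mathcal K$. Compute a Laplace release with a fixed budget. Replace it by a symbol $*$ if it lies within $n^{2/3}$ of $n\mu_0$, and otherwise do so with probability $1/\log n$. This mechanism is DP by post-processing. It is consistent, since we may estimate $n\mu_0$ on seeing $*$.

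Under $P_0$ the output is $*$ with probability tending to one. Under $P_n$ or $U_n$, the first reason for $*$ has probability $O(n^{-k/3})=o(1/\log n)$. So the two posteriors given $*$ are within $o(1)$ of $P_n$ and $U_n$, and $\liminf\mathcal E_n(*)\ge\mathrm{TV}(\rho,\mathrm{Unif}(\mathcal K))>0$.

### 3.4 Approximation for $\theta\mid T_n$

For small noise, the Bernstein–von Mises assumption of ACM suffices.

**Corollary 2.** *In the setting of Theorem 1, part 3 or 4, suppose that $\mathrm{TV}(\pi_n(\cdot\mid T_n),\pi_\infty(\cdot\mid T_n))\overset p\to0$. Then*
$$\mathrm{TV}\big(p_n(dy\mid s_{dp})\,\pi_n(d\theta\mid y),\ q_n(dy\mid s_{dp})\,\pi_\infty(d\theta\mid y)\big)\overset p\to0.$$

For large noise, the imputed values are atypical under $P_0$, so that assumption says little about them. We prove the required approximation instead.

Let the target be $\psi(\mu(\theta))\in\mathbb R^d$, where $\psi$ is $C^1$ near $\mu_0$ and its derivative $\dot\psi$ at $\mu_0$ has rank $d$. Let $V$ be a covariance-valued function that is continuous at $\mu_0$. The sampler draws
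$$Y\sim q_n(\cdot\mid s_{dp}),\qquad \psi^*\mid Y\sim N\big(\psi(Y/n),\,V(Y/n)/n\big).$$

**Theorem 5.** *In the setting of Theorem 2, part 1, suppose that $\dot\psi\Sigma_\theta\dot\psi^\top=V(\mu_0)$ for $\kappa$-almost every $\theta$.*

1. *The law of $(\psi^*,Y)$ given $s_{dp}$ is within $o_p(1)$ in total variation of the exact posterior of $(\psi(\mu(\theta)),T_n)$.*
2. *If $d=1$ and $\dot\psi\Sigma_0\dot\psi^\top=V(\mu_0)$, the equal-tailed $1-\alpha$ interval of $\psi^*$ covers $\psi(\mu_0)$ with probability tending to $1-\alpha$.*

*Proof Sketch.* Apply the delta method to (2). The estimation error and the sampler's deviation from the estimate have the same limit law.

By contrast, the interval that ignores the noise has width of order $n^{-1/2}$, so its coverage tends to zero when $b_n/\sqrt n\to\infty$.

**Remark 1.** Counts are often released with real-valued noise. The fractional part $F$ of $Z_n$ is then observed and independent of the data. Given $F$, the problem has integer noise with mass function $m_n(z+F)/w_n(F)$, where $w_n$ is the density of $F$ on $[0,1)^k$. The event $w_n(F)\ge\eta$ has probability at least $1-\eta$. On it, the bound in M1 passes to the conditional law with constant $L(1+\sqrt k)^a/\eta$, and an exponential bound passes similarly. Hence the convergence statements in Theorem 1, Theorem 2 (part 1), Theorem 5 and the corollaries also cover this case.

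## 4 Examples

### 4.1 The Mean of Bounded Data

Section 4.1 of ACM privatizes $t_i=(x_i,x_i^2)$ with $x_i\in[0,1]$. This vector lies on a parabola, so it does not have the density required by their theory. It satisfies D1 whenever $x_i$ has a density, because $(x_1,x_2)\mapsto t_1+t_2$ has nonzero Jacobian off the diagonal.

Let $\Theta$ consist of all densities on $[0,1]$, and take any prior under which the first two moments have a joint density. Theorem 5 applies at $\pi$-almost every truth, with $\psi(\mu)=\mu_1$ and $V(\mu)=\mu_2-\mu_1^2$. If the budget is split in fixed proportions, their interval is therefore asymptotically exact whenever $n\epsilon_n\to\infty$.

### 4.2 Large Tables of Counts

Census tables have many cells of unequal size. The following bound is explicit in the dimension and allows dependent priors.

**Proposition 1.** *Given $\theta$, let $k$ counts be independent $\mathrm{Binomial}(n_i,\theta_i)$, constrained to $\prod_i\{0,\dots,n_i\}$. Let the prior density $g$ be such that $\sqrt g$ is $C^1$ on $[0,1]^k$ and vanishes on the boundary, and put $I_i=4\int(\partial_i\sqrt g)^2$.*

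1. *For independent integer-valued or absolutely continuous noises with variances $\sigma_i^2$, the imputation error satisfies*
$$\mathbb E_\pi\mathcal E(s_{dp})\le\Big(\sum_{i=1}^k\frac{\sigma_i^2I_i}{(n_i+1)^2}\Big)^{1/2}.$$
2. *Suppose that $n_i=n$, that the $\theta_i$ are i.i.d. from a fixed density that is $C^3$ on $(0,1)$, and that the noise is discrete Laplace or discrete Gaussian with scale $1\le b_n=o(n)$. Then, for any sequence $k=k_n$, the mean error tends to zero if and only if $k=o(n^2/b_n^2)$.*

## 5 Discussion

Two thresholds govern PUMBA. Below $\sqrt n$, the imputation is valid on average for every prior. From $\sqrt n$ up to $n$, validity across the range depends on local flatness of the prior on the mean. Beyond that, the prior cannot be ignored.

Our hypotheses are not a subset of those of ACM. We add bounded records, an envelope for the noise density, continuity of the model and a link between the prior and the truth. In return we drop their fixed noise, finite-dimensional parameter and bounded data density.

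Some questions remain. Growing dimension is treated only for binomial tables. For non-flat priors we give sufficient conditions at a fixed truth, but do not determine the exact range of admissible noise scales. Finally, Theorem 3 measures the imputation error only, and a Gaussian second step adds an error of its own.

## Appendix A: Proofs and Technical Details

Unless stated otherwise, constants $C,c>0$ do not depend on $n$ or on the auxiliary parameters $j$ and $M$. A subscript indicates dependence on $j$. Let $Z_n'$ be an independent copy of $Z_n$. Write $q_n^\circ(\cdot\mid s)$ for the law of $s-Z_n'$, which is the imputation with $\mathcal T_n=G$, and $\mathcal E_n^\circ$ for its error. We repeatedly use that $T_n/n$ converges weakly to $\rho$ under the model, and that TV is lower semicontinuous under weak convergence.

### A.1 Preliminary Results

**Lemma 1.** *Let $P$ and $Q$ be probability measures.*

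(a) *For any nonzero finite measure $\nu$, $\ \mathrm{TV}(\nu/\|\nu\|,Q)\le\|\nu-Q\|$.*

(b) *If $P(E)=1$ and $Q(E)>0$, then both $\mathrm{TV}(P,Q(\cdot\mid E))$ and $\mathrm{TV}(Q,Q(\cdot\mid E))$ are at most $\mathrm{TV}(P,Q)$.*

(c) *If $P'\propto wP$ and $Q'\propto wQ$ with $\sup w/\inf w\le A$, then $\mathrm{TV}(P,Q)\le2A\,\mathrm{TV}(P',Q')$.*

*Proof.* For (a), note that $\|\nu/\|\nu\|-\nu\|=|1-\|\nu\||\le\|\nu-Q\|$. For (b), conditioning on $E$ can only increase the overlap $P\wedge Q$, and $Q(E^c)\le\mathrm{TV}(P,Q)$. For (c), apply (a) to $\nu=w^{-1}P'/\int w^{-1}dQ'$. ∎

In particular, $\mathcal E_n\le\mathcal E_n^\circ$ and $\mathrm{TV}(q_n,q_n^\circ)\le\mathcal E_n^\circ$.

**Lemma 2.** *If $T$ has any law $P$ on $G$ and $s=T+Z_n$, then*
$$\mathbb E\,\mathrm{TV}\big(\mathrm{law}(T\mid s),\,q_n^\circ(\cdot\mid s)\big)\le\mathbb E\,\mathrm{TV}\big(P,\ \delta_{Z_n-Z_n'}*P\big).$$

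*Proof.* The left side is the distance between two joint laws of $(s,y)$. The bijection $(s,y)\mapsto(s,s-y)$ carries them to the laws of $(T+Z_n,Z_n)$ and $(T+Z_n',Z_n)$. Condition on $(Z_n,Z_n')$ and use convexity. ∎

The next lemma sorts the parameters by how quickly their sums become smooth. Define
$$\gamma_j(\theta)=1-\sup_{z\in G,\,|z|\le1}\mathrm{TV}(P_{j,\theta},\delta_z*P_{j,\theta}),\qquad\Theta_j=\{\gamma_j\ge1/j\},\qquad\chi_j=\min\{1,(j\gamma_j-1)_+\}.$$
Let $\varphi_n(\cdot\,;\Sigma)$ be the density of $N(0,n\Sigma)$.

**Lemma 3.** *Under D1, the function $\chi_j$ is Lipschitz for $\|P_\theta-P_{\theta'}\|$, vanishes off $\Theta_j$, and increases pointwise to $1$ as $j\to\infty$. Uniformly over $\theta\in\Theta_j$:*

(a) *$\|\delta_z*P_{n,\theta}-P_{n,\theta}\|\le C_j(1+|z|)/\sqrt n$ for all $z\in G$;*

(b) *the characteristic function satisfies $|\hat P_\theta(u)|\le e^{-c_j|u|^2}$ on $[-\pi,\pi]^k$, and $\Sigma_\theta\succeq2c_jI$;*

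(c) *$\|P_{n,\theta}-\varphi_n(\cdot-n\mu(\theta);\Sigma_\theta)\lambda\|\to0$.*

*Conclusions (a)–(c) also hold for $P_0$.*

*Proof.* The function $\gamma_j$ is $j$-Lipschitz. It is nondecreasing in $j$ because convolution contracts total variation. We check that it is eventually positive.

In the lattice case, each basis vector $e_i$ is a difference of two support points of some convolution power. In the continuous case, some power dominates a bounded nonzero function $f\ge0$. Since $f*f$ is continuous, a higher power dominates a multiple of $\lambda$ on a ball, and a still higher power does so on a ball of radius $2$. In both cases $\gamma_j>0$ for large $j$. The same argument applies to $P_0$.

(a) Let $|z|\le1$. The measure $\nu=P_{j,\theta}\wedge(\delta_{-z}*P_{j,\theta})$ has mass at least $1/j$, and $(\nu+\delta_z*\nu)/2\le P_{j,\theta}$. Hence, for some probability measures $Q_1$ and $Q_2$,
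$$P_{j,\theta}=\tfrac1j\,Q_1*\tfrac12(\delta_0+\delta_z)+(1-\tfrac1j)\,Q_2. \tag{3}$$
Split $T_n$ into $\lfloor n/j\rfloor$ blocks and a remainder. The number $N$ of blocks drawn from the first component is $\mathrm{Binomial}(\lfloor n/j\rfloor,1/j)$. Given $N$, the sum contains an independent summand $z\cdot\mathrm{Binomial}(N,1/2)$. A unit shift moves this binomial law in TV by its largest atom, which is at most $(N+1)^{-1/2}$. Since $\mathbb E(N+1)^{-1}\le j^2/n$, the shift by $z$ changes $P_{n,\theta}$ by at most $j/\sqrt n$. A general $z\in G$ is a sum of at most $l(z)=1+\sqrt k|z|$ such steps.

(b) Taking $z=e_i$ in (3) gives
$$|\hat P_\theta(u)|^j\le1-\frac{1-\cos(u_i/2)}j\le1-\frac{u_i^2}{j\pi^2}.$$
Choose $i$ to maximize $|u_i|$. Letting $u\to0$ gives the bound on $\Sigma_\theta$.

(c) It suffices to treat sequences $\theta_n\in\Theta_j$ with $\Sigma_{\theta_n}\to\Sigma$, which is positive definite by (b). In the lattice case, first add to $T_n$ an independent uniform variable on $[0,1)^k$. Then (a) holds for all real shifts, with a larger constant.

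By the Lindeberg theorem, $X_n=(T_n-n\mu(\theta_n))/\sqrt n$ converges weakly to $N(0,\Sigma)$. Let $\xi$ be an independent standard normal vector and let $h>0$. The density of $X_n+h\xi$ converges pointwise, so by Scheffé's lemma its law converges in total variation to $N(0,\Sigma+h^2I)$. By (a), it is within $C_j(h+n^{-1/2})$ of the law of $X_n$. Letting $h\to0$ shows that $X_n$ converges in total variation. In the lattice case, replacing the Gaussian density on each unit cell by its value at the corner costs $O(n^{-1/2})$. ∎

For $b_n=o(n)$ and constants $K\ge1$ and $M\ge4K$, set
$$r_n=\max(b_n,\sqrt n),\quad h_n=r_n/n,\quad\rho_n=\rho(B_{h_n}),\quad A_n=G\cap B(n\mu_0,Kr_n),\quad W=B_{Mh_n}.$$
Constants may depend on $K$. For fixed $j$ and $M$, D3 gives
$$\int_{\mu(\theta)\in W}(1-\chi_j)\,d\pi=\rho(W)\{\eta_j+o(1)\},\qquad\text{where }\eta_j=\int(1-\chi_j)\,d\kappa\to0\text{ as }j\to\infty. \tag{4}$$

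**Lemma 4.** *Assume M1 and D1.*

(a) *If $F_n:G\to[0,1]$ and $\int_{A_n}F_n\,d\lambda=o(r_n^k)$ for every $K$, then $F_n(s_{dp})\overset p\to0$.*

(b) *Under (1), for large $n$,*
$$\int_{\mu(\theta)\notin W}\Pr\nolimits_\theta(s_{dp}\in A_n)\,\pi(d\theta)\le CM^{\beta-a}\rho_n.$$

*Proof.* (a) By Lemma 3(c), the law of $T_n$ under $P_0$ is within $o(1)$ of a measure with bounded mass and density at most $Cn^{-k/2}$. Also $m_n\le Lb_n^{-k}$. So the law of $s_{dp}$ is within $o(1)$ of a measure with density at most $Cr_n^{-k}$. Since $(s_{dp}-n\mu_0)/r_n$ is tight, the claim follows.

(b) Let $|\mu(\theta)-\mu_0|=uh_n$ with $u\ge4K$. By Hoeffding's inequality, $|T_n-n\mu(\theta)|>ur_n/4$ has probability at most $2ke^{-cu^2}$. Outside this event, $T_n$ is at distance at least $ur_n/2$ from $A_n$. The noise then reaches $A_n$ with probability at most
$$\lambda(A_n)\,Lb_n^{-k}\Big(\frac{ur_n}{2b_n}\Big)^{-a}\le Cu^{-a}.$$
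Sum over the shells $2^iM<u\le2^{i+1}M$, using (1). ∎

### A.2 Proofs of Theorem 1 and Corollary 2

**Parts 1 and 2.** Write $\mathcal E_{n,\theta}^\circ(s)=\mathrm{TV}(p_n(\cdot\mid s,\theta),q_n^\circ(\cdot\mid s))$. Lemmas 1(b), 2 and 3(a) give part 1, and show that $\mathbb E_\theta\mathcal E^\circ_{n,\theta}\to0$ uniformly on each $\Theta_j$.

Let $f_\theta$ be the density of $s_{dp}$ given $\theta$, and let $f=\int f_\theta\,d\pi$. The law $p_n(\cdot\mid s)$ is the mixture of the laws $p_n(\cdot\mid s,\theta)$ over the posterior of $\theta$. By convexity,
$$f(s)\,\mathcal E_n^\circ(s)\le\int f_\theta(s)\,\mathcal E^\circ_{n,\theta}(s)\,\pi(d\theta). \tag{5}$$
Integrating over $s$ and using dominated convergence proves part 2.

**Part 3.** Integrate (5) over $A_n$. By (1), (4) and Lemma 4(b),
$$\limsup_n\rho_n^{-1}\int_{A_n}f\,\mathcal E_n^\circ\,d\lambda\le CM^\beta\eta_j+CM^{\beta-a}.$$
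Letting $j\to\infty$ and then $M\to\infty$ shows that the integral is $o(\rho_n)$.

Next fix $j$ with $\eta_j<1$. We have $f\ge\int_{\mu(\theta)\in B_{h_n}}\chi_jf_\theta\,d\pi$. By Lemma 3(a) and (c), the right side is within $o(\rho_n)$ in $L_1(\lambda)$ of the corresponding mixture of Gaussian densities. By D3 and Lemma 3(b), that mixture is at least $c_j\rho_nn^{-k/2}$ on $A_n$. Hence $f\ge c_j\rho_nn^{-k/2}/2$ on $A_n$, outside a set of measure $o(n^{k/2})$. It follows that $\int_{A_n}\mathcal E_n^\circ\,d\lambda=o(n^{k/2})$, and Lemma 4(a) gives $\mathcal E_n^\circ(s_{dp})\overset p\to0$.

**Part 4.** Since $\gamma_j$ is Lipschitz, there are $j$ and $\delta>0$ such that $\theta\in\Theta_j$ whenever $\mu(\theta)\in B_\delta$. Put $\tilde P_n=\int_{\mu(\theta)\in B_\delta}P_{n,\theta}\,d\pi$. Fix a small $\eta>0$. In this part, constants may depend on $j$, $\delta$ and $\eta$.

Consecutive atoms of $\mathrm{Binomial}(N,1/2)$ have ratio at most $e^\eta$ outside a set of probability $Ce^{-cN}$. In the decomposition (3), $N\ge n/(4j^2)$ outside an event of probability $Ce^{-cn}$. By convexity,
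$$\|(\delta_z*\tilde P_n-e^\eta\tilde P_n)_+\|\le Ce^{-cn}\qquad(z\in G,\ |z|\le1).$$
Chaining at most $l(z)$ such steps, in both directions, gives for every $z\in G$
$$|\delta_z*\tilde P_n-\tilde P_n|\le(e^{\eta l(z)}-1)\tilde P_n+\nu_z,\qquad\|\nu_z\|\le C\,l(z)\,e^{\eta l(z)}e^{-cn}.$$

Define the measure $D=\int|\delta_z*P_n-\tilde P_n|\,m_n(z)\,\lambda(dz)$, and let $E=G\cap nB_{\delta/2}$. By Hoeffding's inequality and the exponential tail of the noise, $m_n*(P_n-\tilde P_n)$ gives $E$ mass at most $Ce^{-cn}$. So on $E$,
$$D\le\vartheta\tilde P_n+\nu,\qquad\|\nu\|\le Ce^{-cn},\qquad\vartheta=\sup_n\mathbb Ee^{\eta l(Z_n)}-1.$$
Here $\vartheta\to0$ as $\eta\to0$, and we take $\vartheta\le1/2$. Since $|f\lambda-\tilde P_n|\le D$, it follows that $D\le2\vartheta f\lambda+2\nu$ on $E$.

Disintegrating the two joint laws of Lemma 2, once in $s$ and once in the noise, gives
$$f\mathcal E_n^\circ\,\lambda=\tfrac12\int|\delta_z*P_n-f\lambda|\,m_n(z)\,\lambda(dz)\le D.$$
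Therefore
$$\int_E(\mathcal E_n^\circ-2\vartheta)_+\,f\,d\lambda\le Ce^{-cn}. \tag{6}$$

Let $f_0$ be the density of $s_{dp}$ under $P_0$, fix $\tau>0$, and put $\Lambda=\int\prod_i(dP_\theta/dP_0)(t_i)\,\pi(d\theta)$, using absolutely continuous parts. Apply Jensen's inequality on $\{\mathrm{KL}(P_0\|P_\theta)<\tau/2\}$ and then the law of large numbers. This shows that $\Lambda\ge e^{-\tau n}$ with probability tending to one. For $E'=\{f<e^{-2\tau n}f_0\}$, a change of measure gives
$$\Pr(s_{dp}\in E',\ \Lambda\ge e^{-\tau n})\le e^{\tau n}\int_{E'}f\,d\lambda\le e^{-\tau n}.$$
Thus $s_{dp}\in E\setminus E'$ with probability tending to one. By (6), the $P_0$-mean of $(\mathcal E_n^\circ(s_{dp})-2\vartheta)_+$ is at most $Ce^{(2\tau-c)n}+o(1)$. Choose $\tau<c/2$, and then let $\eta\to0$.

**Converse.** Convergence in part 1 implies that the laws of $T_n$ and $T_n+Z_n-Z_n'$ merge in total variation. After centering and division by $\sqrt n$, both have the same Gaussian limit. Comparing characteristic functions shows that $(Z_n-Z_n')/\sqrt n\to0$ in probability. But for each $\delta>0$ and large $n$, M1 gives $\Pr(|Z_n-Z_n'|\le\delta\sqrt n)\le C(\delta\sqrt n/b_n)^k$. Thus $b_n=o(\sqrt n)$. ∎

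**Proof of Corollary 2.** Put $e_n(y)=\mathrm{TV}(\pi_n(\cdot\mid y),\pi_\infty(\cdot\mid y))$. The distance in question is at most $2\mathcal E_n^\circ(s_{dp})+\int e_n\,dq_n^\circ(\cdot\mid s_{dp})$. The integral has expectation $\mathbb E\,e_n(T_n+Z_n-Z_n')$ under $P_0$. By Lemma 3(a), this equals $\mathbb E\,e_n(T_n)+o(1)$, which tends to zero. ∎

### A.3 Proofs of Theorem 2 and Corollary 1

Let $\Gamma_n(dx,dy\mid s)$ be the measure (2) with $q_n^\circ$ in place of $q_n$. Let $J_n$ be the joint law of $(\mu(\theta),T_n,s_{dp})$ under the model. With $g_n=\rho_n/\mathrm{Leb}(B_{h_n})$, define
$$\bar J_n(dx,dy,ds)=g_nn^{-k}\,\lambda(ds)\,\Gamma_n(dx,dy\mid s).$$
The density of $N(y/n,\Sigma/n)$ at $x$ is $n^k\varphi_n(y-nx;\Sigma)$. Therefore we also have
$$\bar J_n=g_n\,dx\int\varphi_n(y-nx;\Sigma_\theta)\,\kappa(d\theta)\ \lambda(dy)\ m_n(s-y)\,\lambda(ds). \tag{7}$$

**Lemma 5 (Local Limit Theorem for the Prior Predictive).** *Assume M1 and D1–D3. If $\rho$ is flat at $\mu_0$ and $b_n=o(n)$, then $|J_n-\bar J_n|(\{s\in A_n\})=o(\rho_n)$ for every $K$.*

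*Proof.* Flatness gives $\rho(B_{2r})/\rho(B_r)\to2^k$. Iterating, (1) holds for any $\beta\in(k,a)$.

**Step 1: distant means.** By Lemma 4(b), $J_n(x\notin W,\ s\in A_n)\le CM^{\beta-a}\rho_n$. For $\bar J_n$, note that $g_nn^{-k}\lambda(A_n)\le C\rho_n$. Under $\Gamma_n(\cdot\mid s)$,
$$n(x-\mu_0)=(s-n\mu_0)-Z_n'+\sqrt n\,\xi,\qquad\mathbb E|\xi|^2\le R^2.$$
After division by $r_n$ this is tight, uniformly over $s\in A_n$. So $\bar J_n(x\notin W,\ s\in A_n)\le\delta_M\rho_n$, where $\delta_M\to0$ as $M\to\infty$.

**Step 2: nearby means.** Both measures generate $s$ from $y$ by the same kernel, so we compare the laws of $(x,y)$ on $W\times G$. Start from $\rho(dx)\int P_{n,\theta}(dy)\,\pi_x(d\theta)$ and make four changes, with $j$ and $M$ fixed.

(i) Insert the factor $\chi_j(\theta)$. By (4), this costs $\rho(W)\{\eta_j+o(1)\}$ in norm.

(ii) Replace $P_{n,\theta}$ by $\varphi_n(\cdot-nx;\Sigma_\theta)\lambda$. By Lemma 3(c), this costs $o(\rho(W))$.

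(iii) Replace $\pi_x$ by $\kappa$. By boundedness, $\Sigma_\theta$ is Lipschitz in $\|P_\theta-P_{\theta'}\|$. On the convex set $2c_jI\preceq\Sigma\preceq R^2I$, the function $\varphi_n(z;\Sigma)$ and its derivatives in $\Sigma$ are bounded by $C_jn^{-k/2}e^{-c|z|^2/n}$. Hence $\theta\mapsto\chi_j(\theta)\varphi_n(\cdot-nx;\Sigma_\theta)$ is a bounded Lipschitz map into $L_1(\lambda)$, uniformly in $n$ and $x$. Testing against functions of $y$ bounded by $1$, the cost is at most $C_j\int_W\|\pi_x-\kappa\|_{BL}\,\rho(dx)$, which is $o(\rho(W))$ by D3.

(iv) Replace $\rho$ on $W$ by $g_n\mathrm{Leb}$. By flatness, $\rho$ on $W$ is within $o(\rho(W))$ of its average density times Lebesgue measure. Restricting to $B_{h_n}$ shows that this average is $g_n(1+o(1))$. So the cost is $o(\rho(W))$.

The result is (7) on $\{x\in W\}$ with an extra factor $\chi_j$. Removing that factor changes the measure on $\{s\in A_n\}$ by at most $g_nn^{-k}\lambda(A_n)\eta_j\le C\eta_j\rho_n$.

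**Step 3: limits.** Since $\rho(W)\le CM^\beta\rho_n$, we have shown that
$$\limsup_n\rho_n^{-1}|J_n-\bar J_n|(\{s\in A_n\})\le CM^\beta\eta_j+CM^{\beta-a}+\delta_M.$$
Let $j\to\infty$ and then $M\to\infty$. ∎

**Proof of part 1.** Write $J_n=\lambda(ds)\,\nu_s(dx,dy)$, where $\nu_s$ is $m_n(s-y)$ times the prior law of $(\mu(\theta),T_n)$. The exact posterior is $\nu_s/\|\nu_s\|$. Let $F_n(s)$ be its TV distance from $\Gamma_n(\cdot\mid s)$, with $F_n(s)=1$ if $\nu_s=0$. By Lemma 1(a),
$$F_n(s)\le\big\|n^kg_n^{-1}\nu_s-\Gamma_n(\cdot\mid s)\big\|.$$
Lemma 5 now gives $\int_{A_n}F_n\,d\lambda=n^kg_n^{-1}o(\rho_n)=o(r_n^k)$. By Lemma 4(a), $F_n(s_{dp})\overset p\to0$. Since $\mathcal E_n^\circ\le F_n$, Lemma 1(b) yields both claims.

**Proof of part 2.** Under M3, $b_n^km_n(z)$ is bounded above and below by positive constants for $z$ in any fixed multiple of $B(0,b_n)$. Also, $\mu_0$ is interior to $\mathcal K$ because $\Sigma_0$ is positive definite.

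Since $\rho$ is not flat, there are $\delta>0$ and arbitrarily small $r$ with $\mathrm{TV}(\rho(\cdot\mid B_r),\mathrm{Unif}(B_r))>\delta$. By right-continuity in $r$, we may also require $\rho(\partial B_r)=0$ and $B_r\subset\mathcal K$. Fix such an $r$, and set $b_n=rn$ and $E=G\cap nB_r$. By lower semicontinuity, for large $n$,
$$\mathrm{TV}\big(P_n(\cdot\mid E),\lambda(\cdot\mid E)\big)\ge\delta.$$

The event $|s_{dp}-n\mu_0|\le2b_n$ has probability at least $c$ for large $n$. On it, $m_n(s_{dp}-y)\asymp b_n^{-k}$ for $y\in E$, and $q_n(E\mid s_{dp})\ge c$. These constants do not depend on $r$. By Lemma 1(c), the two posteriors conditioned on $E$ are at distance at least $c\delta$. By Lemma 1(a), that distance is at most $2\mathcal E_n(s_{dp})/q_n(E\mid s_{dp})$. Thus $\Pr(\mathcal E_n(s_{dp})\ge c\delta)\ge c$ for all $n$ beyond some $n(r)$.

Choose such radii $r^{(i)}\downarrow0$ and increasing integers $n_i\ge\max\{n(r^{(i)}),1/r^{(i)}\}$. Taking $b_n=r^{(i)}n$ for $n_i\le n<n_{i+1}$ gives the required sequence.

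**Proof of part 3.** Pass to a subsequence with $b_n\ge cn$. The event $|Z_n|\le b_n$ has probability at least $c$. On it, $m_n(s_{dp}-y)\asymp b_n^{-k}$ for all $y\in\mathcal T_n$. Lemma 1(c) then gives $\mathcal E_n(s_{dp})\ge c\,\mathrm{TV}(P_n,U_n)$. Finally,
$$\liminf\mathrm{TV}(P_n,U_n)\ge\mathrm{TV}(\rho,\mathrm{Unif}(\mathcal K)).$$
Replacing $U_n$ by the predictive law of a second prior proves the statement made after the theorem. ∎

**Proof of Corollary 1.** We use the Besicovitch differentiation theorem (Mattila, 1995, Corollary 2.14): the $\rho$-averages of a $\rho$-integrable function over $B(x,r)$ converge to its value at $\rho$-almost every $x$.

By separability, there is a sequence $(\kappa_i)$ that is $\|\cdot\|_{BL}$-dense among probability measures on $\Theta$. Apply the theorem to each function $x\mapsto\|\pi_x-\kappa_i\|_{BL}$. For $\rho$-almost every $\mu_0$ and every $i$,
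$$\limsup_{r\to0}\frac1{\rho(B_r)}\int_{B_r}\|\pi_x-\pi_{\mu_0}\|_{BL}\,\rho(dx)\le2\|\pi_{\mu_0}-\kappa_i\|_{BL}.$$
So D3 holds with $\kappa=\pi_{\mu_0}$. If $\rho$ has a density $g$, then $\rho$-almost every point is a Lebesgue point with $g>0$, and $\rho$ is flat at every such point. ∎

### A.4 Proof of Theorem 3

**Step 1: convergence with one derivative.** Choose $\delta>0$ so that D4 holds on a neighborhood of $B_{4\delta}$ and all $P^x$ with $x\in B_{4\delta}$ correspond to one $\Theta_j$. Here $j$ is fixed and constants may depend on it. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_{3\delta}$, and supported in $B_{4\delta}$. Put $\tilde P_n=\int(P^x)^{*n}\zeta(x)g(x)\,dx$. By Hoeffding's inequality, $(P_n-\tilde P_n)(nB_{2\delta})\le2ke^{-cn}$.

Let $Q=[-\pi,\pi]^k$ and $\phi_x(u)=\int e^{iu^\top(t-x)}P^x(dt)$. For every $x$ we have $\phi_x(0)=1$ and $\nabla_u\phi_x(0)=0$. Therefore $|\partial_x^\alpha\phi_x(u)|\le C|u|^2$ on $Q$ for $1\le|\alpha|\le k+2$. With Lemma 3(b), this gives, for large $n$,
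$$|\partial_x^\alpha(\phi_x(u)^n)|\le C\sum_{r=0}^{k+2}(n|u|^2)^re^{-c(n-r)|u|^2}\le C\qquad(u\in Q,\ |\alpha|\le k+2).$$

The characteristic function of $\tilde P_n$ at $v/n$ is
$$\Lambda_n(v)=\int e^{iv^\top x}\phi_x(v/n)^n\,\zeta(x)g(x)\,dx.$$
Integrating by parts $k+2$ times shows that $|\Lambda_n(v)|\le C(1+|v|)^{-k-2}$ on $nQ$. For fixed $v$, $\Lambda_n(v)$ converges to the Fourier transform of $\zeta g$.

In the lattice case, let $w$ be the indicator of $Q$. In the continuous case, let $\omega$ be the probability density proportional to $\prod_i(\sin(z_i/2)/z_i)^4$. It has a finite first moment, and $\hat\omega$ vanishes outside $Q$. In that case let $w=1-(1-\hat\omega)^p$ with $p=2k+4$. Define
$$H_n(x)=(2\pi)^{-k}\int e^{-iv^\top x}\,w(v/n)\,\Lambda_n(v)\,dv.$$
By dominated convergence, $H_n\to\zeta g$ and $\nabla H_n\to\nabla(\zeta g)$ uniformly.

In the lattice case, $n^k\tilde P_n=H_n(\cdot/n)\lambda$ exactly. In the continuous case, $n^{-k}H_n(\cdot/n)$ is the density of $\tilde P_n-(\delta_0-\omega)^{*p}*\tilde P_n$. By Lemma 3(a),
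$$\|(\delta_0-\omega)^{*p}*(P^x)^{*n}\|\le\|(\delta_0-\omega)*(P^x)^{*\lfloor n/p\rfloor}\|^p\le Cn^{-k-2}.$$
In both cases,
$$|n^kP_n-H_n(\cdot/n)\lambda|(nB_{2\delta})=O(n^{-2}). \tag{8}$$

**Step 2: linearization.** Since $s_{dp}/n\overset p\to\mu_0$, it suffices to consider deterministic $s_n$ with $s_n/n\to\mu_0$. Write $z=s_n-y$ and $\ell=\nabla\log g(\mu_0)$. The quantity
$$H_n(y/n)/H_n(s_n/n)-1+\ell^\top z/n$$
is at most $C|z|/n$ in absolute value. For each fixed $M$, it is $o(b_n/n)$ uniformly on $|z|\le Mb_n$. Because $a>k+1$, the variables $|Z_n|/b_n$ are uniformly integrable. So the absolute value of this quantity has $m_n$-integral $o(b_n/n)$.

The region $|z|>\delta n$ is negligible. There $n^km_n(z)\le C(b_n/n)^{a-k}=o(b_n/n)$, and $\mathbb E[(1+|Z_n|/n);|Z_n|>\delta n]=o(b_n/n)$. On the remaining region we apply (8), with $m_n\le L$. Together these bounds give
$$\Big\|\frac{n^km_n(s_n-\cdot)P_n}{H_n(s_n/n)}-\Big(1-\frac{\ell^\top z}n\Big)q_n^\circ(\cdot\mid s_n)\Big\|=o(b_n/n). \tag{9}$$

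The first measure in (9) thus has mass $1-\ell^\top\mathbb EZ_n/n+o(b_n/n)$. After normalization,
$$\big\|p_n(\cdot\mid s_n)-q_n^\circ(\cdot\mid s_n)+n^{-1}\ell^\top(z-\mathbb EZ_n)\,q_n^\circ(\cdot\mid s_n)\big\|=o(b_n/n).$$
This proves the expansion for $\mathcal E_n^\circ$.

Finally, the first measure in (9) vanishes off $\mathcal T_n$, and $1-\ell^\top z/n\ge1/2$ outside a set of $q_n^\circ$-probability $o(b_n/n)$. Hence $q_n^\circ(\mathcal T_n^c\mid s_n)=o(b_n/n)$, and the expansion holds for $\mathcal E_n$ as well. ∎

### A.5 Proof of Theorem 4

**Sufficiency.** Let $\rho$ have density $g$. Let $f\ge0$ be continuous on $\mathbb R^k$ and supported in $\mathcal K$, and put $Q_n=n^{-k}f(\cdot/n)\lambda$. We first show that
$$\limsup_n\|P_n-Q_n\|\le\|g-f\|_{L_1}. \tag{10}$$

By the proof of Corollary 1, Lemma 5 applies at $\rho$-almost every point $x$, with $g_n\to g(x)$. Apply it with $K=2$ and noise uniform on $G\cap B(0,1)$. Taking the marginal in $y$ gives
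$$|n^kP_n-g(x)\lambda|(B(nx,\sqrt n))=o(n^{k/2}).$$
By Fubini's theorem,
$$\|P_n\wedge Q_n\|=\int\frac{(P_n\wedge Q_n)(B(nx,\sqrt n))}{\mathrm{Leb}(B(0,n^{-1/2}))}\,dx.$$
At the points above, the integrand tends to $\min(g(x),f(x))$. Fatou's lemma gives $\liminf\|P_n\wedge Q_n\|\ge\int\min(g,f)$. Since $\|Q_n\|\to\int f$, this proves (10).

For a finite measure $\nu$ on $\mathcal T_n$, form two measures on pairs $(y,s)$. The first generates $y$ from $\nu$ and $s$ from the mechanism. The second keeps that $s$ and redraws $y$ from $q_n(\cdot\mid s)$. Let $e(\nu)$ be half the norm of their difference. Then $e(P_n)=\mathbb E_\pi\mathcal E_n(s_{dp})$, and by linearity $|e(\nu)-e(\nu')|\le\|\nu-\nu'\|$.

Write $Q_n=uU_n$, where $u(y)=n^{-k}\lambda(\mathcal T_n)f(y/n)$. With expectations taken under $T_n\sim U_n$,
$$e(Q_n)=\tfrac12\,\mathbb E\big|u(T_n)-\mathbb E[u(T_n)\mid s_{dp}]\big|\le\mathbb E\big|u(T_n)-u(\hat y_n(s_{dp}))\big|.$$
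The right side tends to zero, by consistency and the uniform continuity of $f$. Thus $\limsup e(P_n)\le\|g-f\|_{L_1}$, which can be made arbitrarily small.

**Necessity.** Suppose that $\rho(N)>0$ for a compact Lebesgue-null set $N$. For Laplace noise on $G$ with scale $\tau n$, there is a constant $A_\tau$ such that $q_n(\cdot\mid s)\le A_\tau U_n$ for all $s$. For any open $O\supset N$,
$$\liminf_n\mathbb E_\pi\mathcal E_n(s_{dp})\ge\liminf_n\{P_n(nO)-A_\tau U_n(nO)\}\ge\rho(N)-A_\tau\frac{\mathrm{Leb}(\bar O)}{\mathrm{Leb}(\mathcal K)}.$$
Shrinking $O$ shows that the lower limit is at least $\rho(N)$ for each fixed $\tau$. Letting $\tau=\tau_n\to0$ slowly enough gives a consistent sequence of mechanisms whose mean error is eventually at least $\rho(N)/2$. ∎

### A.6 Proof of Theorem 5

By Section A.3, we may replace $q_n$ by $q_n^\circ$. Then $Y/n=(s_{dp}-Z_n')/n\overset p\to\mu_0$.

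For part 1, fix $\theta$ with $\dot\psi\Sigma_\theta\dot\psi^\top=V(\mu_0)$. Let $x_n\to\mu_0$ and $X\sim N(x_n,\Sigma_\theta/n)$. Complete $\psi$ with linear coordinates to a local $C^1$ diffeomorphism $\Psi$. By change of variables and Scheffé's lemma, $\sqrt n(\Psi(X)-\Psi(x_n))$ converges in total variation to a Gaussian vector. Its first $d$ coordinates have law $N(0,V(\mu_0))$. Hence the distance between the law of $\psi(X)$ and $N(\psi(x_n),V(x_n)/n)$ tends to zero. Integrate over $\kappa$ by dominated convergence, and apply $\psi$ to the first coordinate of (2).

For part 2, it suffices to consider subsequences along which $\sqrt n/r_n\to\tau\in[0,1]$ and $Z_n/r_n$ converges weakly to some $Z$. Let
$$\Xi=\dot\psi Z+\tau V(\mu_0)^{1/2}\xi,$$
with $\xi$ an independent standard normal variable. Its distribution function $H$ is continuous. This is clear if $\tau>0$. If $\tau=0$, then $r_n=b_n\to\infty$, and $Z$ has a bounded density by M1.

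By the delta method, $\Xi_n=(n/r_n)\{\psi(s_{dp}/n)-\psi(\mu_0)\}$ converges weakly to $\Xi$. For any deterministic $s_n$ with $s_n/n\to\mu_0$, the sampler's deviation $(n/r_n)\{\psi(s_n/n)-\psi^*\}$ also converges weakly to $\Xi$, because $\psi$ is $C^1$ and $\xi$ is symmetric. Since $H$ is continuous, the distribution functions converge uniformly. Therefore
$$\Pr(\psi^*>\psi(\mu_0)\mid s_{dp})=H(\Xi_n)+o_p(1).$$
The right side converges weakly to the uniform law on $[0,1]$, which gives the stated coverage. ∎

### A.7 Proof of Proposition 1

**Part 1.** Suppose first that the noise is integer-valued. Let $p$ be the prior predictive mass function, and let $D_i=\|\sqrt{p(\cdot+e_i)}-\sqrt p\|_2$.

For each $i$, independently, let $X_{i,1}<\dots<X_{i,n_i+1}$ be the order statistics of $n_i+1$ uniform variables. Put $X_{i,0}=0$ and $X_{i,n_i+2}=1$. Since $X_{i,y+1}$ has law $\mathrm{Beta}(y+1,n_i-y+1)$,
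$$p(y)=\frac{\mathbb E\,g(X_{1,y_1+1},\dots,X_{k,y_k+1})}{\prod_r(n_r+1)}.$$
This remains true when $y_i=-1$ or $y_i=n_i+1$, because $g$ vanishes on the boundary.

Thus $\sqrt{p(y)}$ is the $L_2$ norm of a random variable. By the triangle inequality, each squared increment of $\sqrt p$ is at most $\prod_r(n_r+1)^{-1}$ times the expected squared increment of $\sqrt g$. Averaging over $y_r$ for $r\ne i$ makes those coordinates uniform. Applying the Cauchy–Schwarz inequality on each spacing in coordinate $i$ then gives
$$D_i^2\le\frac1{n_i+1}\int\mathbb E[\text{length of the spacing containing }x_i]\,(\partial_i\sqrt g(x))^2\,dx\le\frac{I_i}{2(n_i+1)(n_i+2)},$$
since the expected length is at most $2/(n_i+2)$.

Now put $F(z)=\sqrt{p(\cdot-z)}$. Let $Z^{(i)}$ be $Z$ with its $i$th coordinate replaced by $Z_i'$. We use Lemma 2, the bound $\mathrm{TV}(p,p')\le\|\sqrt p-\sqrt{p'}\|_2$, and the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1), applied to each coordinate of $F$. They give
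$$(\mathbb E_\pi\mathcal E)^2\le\mathbb E\|F(Z)-F(Z')\|_2^2\le\sum_i\mathbb E\|F(Z)-F(Z^{(i)})\|_2^2\le\sum_i2\sigma_i^2D_i^2.$$
This is the claimed bound. For continuous noise, condition on the fractional parts as in Remark 1. The conditional variances have means at most $\sigma_i^2$, so Jensen's inequality gives the same bound.

**Part 2.** Sufficiency follows from part 1. For necessity, note that both posteriors are products over cells. Let $\mathcal E^{(i)}$ be the error in cell $i$. The common prior density is not constant, so on some interval it is positive and its logarithmic derivative is bounded away from zero. Apply Theorem 3 in dimension one at each point of this interval, and integrate over the prior. For large $n$ this gives $\Pr_\pi(\mathcal E^{(i)}\ge cb_n/n)\ge c$. Hence, with probability at least $c/2$, this event occurs in at least $ck/2$ cells.

The Hellinger affinity of two laws lies between $1-\mathrm{TV}$ and $e^{-\mathrm{TV}^2/2}$, and it is multiplicative over products. So $\mathcal E\ge1-\exp\{-\sum_i(\mathcal E^{(i)})^2/2\}$, and
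$$\mathbb E_\pi\mathcal E\ge c\,\big(1-e^{-ckb_n^2/n^2}\big),$$
with $c$ independent of $k$. ∎

## References

Asiaee, A. and S. Pal (2026). Noise-calibrated inference from differentially private sufficient statistics in exponential families. arXiv:2603.02010.

Awan, J., X. Chen, and R. Molinari (2026). Large-sample Bayesian approximations for privatized data. arXiv:2604.24817.

Bernstein, G. and D. Sheldon (2018). Differentially private Bayesian inference for exponential families. *NeurIPS* 31.

Boucheron, S., G. Lugosi, and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Chung, K. L. and P. Erdős (1951). Probability limit theorems assuming only the first moment. I. *Mem. Amer. Math. Soc.* 6.

Dong, J., A. Roth, and W. J. Su (2022). Gaussian differential privacy. *J. R. Stat. Soc. B* 84, 3–37.

Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006). Calibrating noise to sensitivity in private data analysis. *Theory of Cryptography*, 265–284.

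Edwards, W., H. Lindman, and L. J. Savage (1963). Bayesian statistical inference for psychological research. *Psychol. Rev.* 70, 193–242.

Foulds, J., J. Geumlek, M. Welling, and K. Chaudhuri (2016). On the theory and practice of privacy-preserving Bayesian data analysis. arXiv:1603.07294.

Frazier, D. T., G. M. Martin, C. P. Robert, and J. Rousseau (2018). Asymptotic properties of approximate Bayesian computation. *Biometrika* 105, 593–607.

Ghosal, S., J. K. Ghosh, and A. W. van der Vaart (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28, 500–531.

Gong, R. (2022). Exact inference with approximate computation for differentially private data via perturbations. *J. Priv. Confid.* 12(2).

Guha, S. and J. P. Reiter (2024). Differentially private estimation of weighted average treatment effects for binary outcomes. arXiv:2408.14766.

Ju, N., J. Awan, R. Gong, and V. Rao (2022). Data augmentation MCMC for Bayesian inference from privatized data. *NeurIPS* 35.

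Kazan, Z. and J. P. Reiter (2024). Bayesian inference under differential privacy with bounded data. arXiv:2405.13801.

Li, W. and P. Fearnhead (2018). Convergence of regression-adjusted approximate Bayesian computation. *Biometrika* 105, 301–318.

Mattila, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge University Press.

Mijoule, G., G. Peccati, and Y. Swan (2016). On the rate of convergence in de Finetti's representation theorem. arXiv:1601.06606.

Mineka, J. (1973). A criterion for tail events for sums of independent random variables. *Z. Wahrsch. Verw. Gebiete* 25, 163–170.

Prokhorov, Yu. V. (1952). A local theorem for densities. *Dokl. Akad. Nauk SSSR* 83, 797–800.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4, 10–26.

Wang, Y., D. Kifer, J. Lee, and V. Karwa (2018). Statistical approximating distributions under differential privacy. *J. Priv. Confid.* 8(1).

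Williams, O. and F. McSherry (2010). Probabilistic inference and differential privacy. *NeurIPS* 23.
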